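\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\tN}{\mathtt{N}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Skeletal stochastic differential equations for superprocesses:\\ a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fekete, Fontbona and Kyprianou described a supercritical superprocess and its skeleton by a coupled system of stochastic differential equations. Their theorem says that the system has a unique weak solution and that, if the skeleton is initially Poisson, the first coordinate is the original superprocess and the second remains conditionally Poisson.

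We give a simpler proof. After a change of test functions, the system is dual to two uncoupled copies of the log-Laplace equation of the superprocess. This gives its transition semigroup in closed form, and each assertion of the theorem follows from that formula. The proof needs no excursion measure, no pathwise decomposition and no second nonlinear equation.
\end{abstract}

\section{Introduction}

The mass of a supercritical superprocess can be organised around a branching particle system, the \emph{skeleton}, which carries the lines of descent that never end. The remaining mass is shed by the skeleton as it moves and branches. Evans and O'Connell \cite{EO94} obtained such a decomposition in law for quadratic branching, and Engl\"ander and Pinsky \cite{EP99} allowed the branching to depend on position. Fleischmann and Swart \cite{FS04}, also for quadratic branching, coupled the two processes so that the particles are Poisson given the past of the superprocess. General branching mechanisms were treated without space in \cite{DW07,BFM08}, and with space, by a pathwise construction, in \cite{BKM11,KPR14,EKW15,CRY19}.

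Fekete, Fontbona and Kyprianou recast the decomposition as a coupled stochastic differential equation (SDE), first for continuous-state branching processes (CSBPs) \cite{FFK19} and then for superprocesses \cite{FFK20}. The proof in \cite{FFK20} builds a solution by dressing the skeleton with excursions. It then solves a nonlinear equation for the Laplace functional of the dressed tree, by adapting a theorem of \cite{KPR14}. Finally it compares two It\^o expansions, one for the coupled system and one for the superprocess.

\medskip

The purpose of this note is to derive the theorem of \cite{FFK20} from a single formula. Let $(\cV_t)$ be the log-Laplace semigroup of the superprocess, and let $w$ be the fixed point of $(\cV_t)$ that defines the skeleton. For the total mass $\Lambda$ and the skeleton $Z$, started from $\mu$ and $\sum_i\delta_{x_i}$, the formula is
\begin{equation}\label{formula}
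\bE\big[\e^{-\la f,\Lambda_t\ra-\la h,Z_t\ra}\big]
=\e^{-\la \cV_t\rho-w,\,\mu\ra}\prod_i\frac{\cV_t\rho(x_i)-\cV_t\kappa(x_i)}{w(x_i)},
\qquad
\begin{aligned}\rho&=f+w,\\ \kappa&=f+w(1-\e^{-h}).\end{aligned}
\end{equation}
We take its right-hand side as the \emph{definition} of a transition semigroup. That it is a Laplace functional follows from the infinite divisibility of the superprocess. The semigroup property and the Poisson property both follow from $\cV_{t+s}=\cV_t\cV_s$. The link with the SDE is one algebraic identity, \eqref{chord} below, which expresses the branching and immigration along the skeleton as a difference of two chord slopes of the branching mechanism.

Several of the ideas come from earlier work. For CSBPs, formula \eqref{formula} is due to Bertoin, Fontbona and Mart\'{\i}nez \cite{BFM08}. In the spatial setting it is implicit in \cite{BKM11,KPR14,FFK20}, where an equivalent identity is reached at the end of the argument. The closest proof is that of Foucart and H\'enard \cite{FH25} for CSBPs. They construct a two-type Feller process from its generator, intertwine it with the CSBP through the Poisson kernel, and apply the criterion of Rogers and Pitman \cite{RP81}. Our Section~\ref{s:poisson} is the Rogers--Pitman argument written with Laplace functionals; an approach through a joint Markov evolution was suggested in \cite[Section 1.7]{FS04}. Section~\ref{s:mp} uses two classical techniques, namely duality \cite[Section 4.4]{EK86} and the recovery of characteristics from exponential martingales \cite{EKR91}, \cite[Theorem II.2.42]{JS03}; we prove what we need of both. Our contribution is to begin with \eqref{formula}, and to obtain from it the process and its path regularity without constructing the dressed tree.

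We finish this section with the model and the standard facts that we quote. Section~\ref{s:skeleton} introduces the skeleton, and Section~\ref{s:sde} states the theorem. Section~\ref{s:semigroup} constructs the semigroup and Section~\ref{s:mp} connects it with the SDE. The theorem is deduced in Sections~\ref{s:unique}--\ref{s:exist}.

\medskip

\noindent{\bf Superprocess.}
The setting is that of \cite{FFK20}. Let $E\subseteq\mathbb{R}^d$ be a domain. Write $\cM(E)$ for the finite measures on $E$ and $\cM_a(E)$ for the integer-valued ones, both with the weak topology, and put $\la f,\mu\ra=\int f\,\dd\mu$. A superscript $+$ on a space of functions selects its non-negative members. The motion $(\xi,\Pi_x)$ is a diffusion killed on leaving $E$, with Feller semigroup $\mathcal{P}$ and generator
\begin{equation}\label{L}
\cL=\frac12\sum_{i,j}a_{ij}(x)\partial_i\partial_j+\sum_i b_i(x)\partial_i ,
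\end{equation}
where $a(x)$ is symmetric and positive definite. Put $\Gamma(h)=(\nabla h)^{\mathsf T}a\nabla h$.

Let $D_0(\cL)$ be the domain of the generator in $C_0(E)$. Let $D(\cL)$ consist of the functions that agree locally with members of $D_0(\cL)$, and let $D_c(\cL)$ consist of those among them with compact support. As in \cite{FFK20}, where it is needed even to state the theorem, we use ordinary differential calculus on the domain. Precisely, $C^2(E)\subseteq D(\cL)\subseteq C^1(E)$, $D_c(\cL)\subseteq D_0(\cL)$, and $D(\cL)$ is stable under composition with smooth functions of several variables, with the usual chain rule.\footnote{This is automatic once \eqref{L} is taken to mean that $C_c^2(E)\subseteq D_0(\cL)$, with $\cL$ acting there as displayed. The coefficients are then continuous. By the solvability of the Dirichlet problem on balls \cite[Corollary 9.18]{GT} and It\^o's formula for Sobolev functions \cite[Section 2.10]{Kr80}, $D(\cL)$ is the set of $f\in\bigcap_{p<\infty}W^{2,p}_{\rm loc}(E)$ for which $\cL f$ is continuous.}

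The branching mechanism is
\[
\psi(x,z)=-\alpha(x)z+\beta(x)z^2+\int_{(0,\infty)}\phi(zu)\,m(x,\dd u),\qquad \phi(v):=\e^{-v}-1+v .
\]
Here $\alpha$ and $\beta\ge0$ are bounded and continuous, $(u\wedge u^2)m(x,\dd u)$ is a bounded kernel, weakly continuous in $x$, and $f\mapsto\int(uf\wedge u^2f^2)\,m(\cdot,\dd u)$ preserves $C_0(E)^+$. We often drop $x$ from the notation. We write $\psi'=\partial_z\psi$ and
\[
\cG f=\cL f-\psi(f).
\]
The $(\mathcal P,\psi)$-superprocess $(X,\mathbb{P}_\mu)$ is the Markov process in $\cM(E)$ with $\mathbb{E}_\mu[\e^{-\la f,X_t\ra}]=\e^{-\la\cV_tf,\mu\ra}$ for bounded measurable $f\ge0$. Here $\cV_tf$ is the unique non-negative solution, bounded on bounded time intervals, of
\begin{equation}\label{mild}
\cV_tf=\mathcal P_tf-\int_0^t\mathcal P_{t-s}[\psi(\cV_sf)]\,\dd s .
\end{equation}
As in \cite{FFK20}, $X$ is taken with c\`adl\`ag paths. We quote three textbook facts about it.

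\begin{itemize}
\item[(F1)] \emph{Infinite divisibility} \cite[Chapter 2]{Li11}. There are kernels $\lambda_t$ from $E$ to $E$ and $L_t$ from $E$ to $\cM(E)\setminus\{0\}$ such that, for bounded measurable $f\ge0$,
\[
\cV_tf(x)=\la f,\lambda_t(x,\cdot)\ra+\int\big(1-\e^{-\la f,\eta\ra}\big)L_t(x,\dd\eta).
\]
\item[(F2)] \emph{Regularity} \cite[Section 7.1, in particular Theorem 7.11]{Li11}. If $f\in D_0(\cL)^+$, then $t\mapsto\cV_tf$ stays in $D_0(\cL)^+$ and is continuously differentiable in $C_0(E)$, with $\partial_t\cV_tf=\cG\cV_tf$.
\item[(F3)] \emph{The SDE of $X$} \cite[Chapter 7]{Li11}. The jumps of $X$ have the form $u\delta_x$, and their point measure $N$ has compensator $\dd s\,X_{s-}(\dd x)m(x,\dd u)$. For $f\in D_0(\cL)$,
\begin{equation}\label{sdeX}
\la f,X_t\ra=\la f,X_0\ra+\int_0^t\la\cL f+\alpha f,X_s\ra\,\dd s+M^c_t(f)+\int_0^t\!\!\int uf(x)\,\tilde N(\dd s,\dd x,\dd u),
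\end{equation}
where $M^c(f)$ is a continuous local martingale with quadratic variation $2\la\beta f^2,X_t\ra\dd t$. A tilde denotes compensation.
\end{itemize}

\section{Skeletal decomposition}\label{s:skeleton}

Fix a \emph{martingale function} $w$. This is a bounded, strictly positive function such that $\mathbb{E}_\mu[\e^{-\la w,X_t\ra}]=\e^{-\la w,\mu\ra}$ for all compactly supported $\mu$, or equivalently
\[
\cV_tw=w,\qquad t\ge0 .
\]
In \cite{FFK20}, $w$ is also assumed to be in the domain of $\cL$. We require only $w\in D(\cL)$, so $w$ need not vanish at infinity. By \eqref{mild}, $w(\xi_t)-\int_0^t\psi(w)(\xi_s)\,\dd s$ is a martingale, functions being set to zero at the cemetery. Comparison with Dynkin's formula gives $\cG w=0$.

\subsection{Skeleton}

The function $\psi(w)/w$ is bounded. Integration by parts therefore shows that
\[
\frac{w(\xi_t)}{w(x)}\exp\Big\{-\int_0^t\frac{\psi(w)}{w}(\xi_s)\,\dd s\Big\}
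\]
is a mean-one $\Pi_x$-martingale, and it vanishes once $\xi$ is killed. Used as a density, it defines a diffusion that never leaves $E$, with generator
\[
\cL^wh=w^{-1}\cL(wh)-w^{-1}\psi(w)h=\cL h+w^{-1}(\nabla w)^{\mathsf T}a\nabla h,\qquad h\in D(\cL).
\]
For $k\ge1$ define a kernel from $E$ to $[0,\infty)$ by
\begin{equation}\label{nk}
n_k(x,\dd u)=\beta(x)w(x)\mathbf 1_{\{k=2\}}\delta_0(\dd u)+\frac{1}{w(x)}\frac{(w(x)u)^k}{k!}\e^{-w(x)u}m(x,\dd u).
\end{equation}
For $k\geq2$ this is the product $q(x)p_k(x)\eta_k(x,\dd u)$ of \cite{FFK20}. Summing the Poisson weights gives
\begin{equation}\label{moments}
\sum_{k\ge2}(k-1)\,n_k(\cdot,[0,\infty))=\alpha+\frac{\psi(w)}{w},\qquad
\sum_{k\ge1}\int u\,n_k(\cdot,\dd u)=\int u\,\frac{1-\e^{-wu}}{w}\,m(\cdot,\dd u).
\end{equation}
The first function is bounded and the second is locally bounded.

The \emph{skeleton} is the branching diffusion whose particles move according to $\cL^w$ and, when at $x$, split into $k\ge2$ particles at rate $n_k(x,[0,\infty))$. By \eqref{moments} it does not explode, so it is c\`adl\`ag in $\cM_a(E)$.

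\subsection{Immigration}

The mass shed by the skeleton branches according to
\[
\psi^*(z)=\psi(z+w)-\psi(w)=\psi'(w)z+\beta z^2+\int\phi(zu)\,\e^{-wu}m(\cdot,\dd u).
\]
Since $w$ is bounded and continuous, $\psi^*$ satisfies the same hypotheses as $\psi$. Write $\mathbb P^*_\mu$ and $\cV^*_t$ for the corresponding laws and log-Laplace semigroup. Subtracting equation \eqref{mild} for $w$ from that for $f+w$, we see that the non-negative function $\cV_t(f+w)-w$ solves \eqref{mild} with $\psi^*$ in place of $\psi$. Hence
\begin{equation}\label{star}
\cV_t^*f=\cV_t(f+w)-w .
\end{equation}

\section{The coupled SDE}\label{s:sde}

Let $S=\cM(E)\times\cM_a(E)$. All filtrations satisfy the usual conditions. The system of \cite{FFK20} is the following, for $f,h\in D_0(\cL)$:
\begin{equation}\label{sde}
\begin{aligned}
\la f,\Lambda_t\ra={}&\la f,\Lambda_0\ra+\int_0^t\la\cL f-\psi'(w)f,\Lambda_{s-}\ra\,\dd s+\int_0^t\la2\beta f,Z_{s-}\ra\,\dd s+U^c_t(f)\\
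&+\int_0^t\!\!\int uf(x)\,(\tilde\tN^0+\tN^1)(\dd s,\dd x,\dd u)+\int_0^t\!\!\int uf(x)\,\tN^2(\dd s,\dd k,\dd x,\dd u),\\
\la h,Z_t\ra={}&\la h,Z_0\ra+\int_0^t\la\cL^wh,Z_{s-}\ra\,\dd s+V^c_t(h)+\int_0^t\!\!\int(k-1)h(x)\,\tN^2(\dd s,\dd k,\dd x,\dd u).
\end{aligned}
\end{equation}
A \emph{weak solution} is an adapted c\`adl\`ag process $Y=(\Lambda,Z)$ in $S$, on some filtered probability space, that satisfies \eqref{sde} with driving terms of the following kind.
\begin{itemize}
\item $\tN^0,\tN^1,\tN^2$ are optional point measures, with at most one atom among them at any time. Their respective compensators are
\[
\dd s\,\Lambda_{s-}(\dd x)\,\e^{-w(x)u}m(x,\dd u),\qquad
\dd s\,Z_{s-}(\dd x)\,n_1(x,\dd u),\qquad
\dd s\,Z_{s-}(\dd x)\,n_k(x,\dd u)\quad(k\ge2).
\]
\item $U^c(f)$ and $V^c(h)$ are orthogonal continuous local martingales. Their quadratic variations are $2\la\beta f^2,\Lambda_{t-}\ra\dd t$ and $\la\Gamma(h),Z_{t-}\ra\dd t$.
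\end{itemize}

\begin{remark}
Three details here are taken from the proof in \cite{FFK20} rather than from its statement (we refer to the arXiv version). The factor $u$ in $n_1(x,\dd u)=u\e^{-w(x)u}m(x,\dd u)$ is omitted by a misprint in Section 3.3 there, but appears in Sections 4 and 6. The mark $u=0$ is allowed in $\tN^2$, because $\eta_2$ has an atom at $0$. Orthogonality and the absence of simultaneous atoms are used in the It\^o expansion of Section 6.
\end{remark}

Write $\Po(\eta)$ for a Poisson random measure with intensity $\eta$.

\begin{theorem}[Fekete, Fontbona and Kyprianou \cite{FFK20}]\label{thm}\leavevmode
\begin{itemize}
\item[(i)] For each $(\mu,\nu)\in S$, the system \eqref{sde} has a weak solution started from $(\mu,\nu)$, and its law $\bP_{(\mu,\nu)}$ is unique.
\end{itemize}
Let $\bP_\mu$ be the law of the solution started from $(\mu,\Po(w\mu))$.
\begin{itemize}
\item[(ii)] Under $\bP_\mu$, for each $t\ge0$, the conditional law of $Z_t$ given $\cF^\Lambda_t=\sigma(\Lambda_s,s\le t)$ is that of a Poisson random measure with intensity $w(x)\Lambda_t(\dd x)$.
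\item[(iii)] Under $\bP_\mu$, the process $\Lambda$ has the law of $(X,\mathbb P_\mu)$. In particular, it is Markovian and is a weak solution of \eqref{sdeX}.
\end{itemize}
\end{theorem}

For localisation, fix relatively compact open sets $E_n\uparrow E$. Let $S_n$ be the set of $(\mu,\nu)\in S$ such that $\la1,\mu+\nu\ra<n$ and $\nu$ is carried by $E_n$. These sets are open and increase to $S$. Hence, for any c\`adl\`ag process $Y$ in $S$,
\[
\tau_n:=\inf\{t\ge0:Y_t\notin S_n\}\uparrow\infty .
\]
In \eqref{sde}, particles are born at the position of their parent, so on $\{\tau_n>0\}$ the process $Z$ is carried by $\overline{E}_n$ up to and including time $\tau_n$. Multiplying $h$ by a smooth cut-off, we see that the second equation holds for all $h\in D(\cL)$ as soon as it holds for all $h\in D_c(\cL)$.

\section{Two copies of the log-Laplace equation}\label{s:semigroup}

Let $\Theta$ be the set of pairs $\theta=(f,h)$ of measurable functions from $E$ to $[0,\infty)$ with $f$ bounded. For $y=(\mu,\nu)$ put
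\[
\la\theta,y\ra=\la f,\mu\ra+\la h,\nu\ra,\qquad e_\theta(y)=\e^{-\la\theta,y\ra}.
\]
We use the two cones $\Theta_c=D_0(\cL)^+\times D_c(\cL)^+$ and $\Theta_1=D_0(\cL)^+\times D(\cL)^+$. The functions $e_\theta$, $\theta\in\Theta_c$, are closed under multiplication and generate the Borel $\sigma$-field of $S$, so they determine probability measures on $S$.

Give $\theta$ the new coordinates
\[
\rho=f+w,\qquad\kappa=f+w(1-\e^{-h}),\qquad\text{so that}\quad\rho-\kappa=w\e^{-h}.
\]
Let $\theta_t=(f_t,h_t)$ be the pair whose new coordinates are $\cV_t\rho$ and $\cV_t\kappa$. That is,
\begin{equation}\label{flow}
f_t=\cV_t\rho-w=\cV_t^*f,\qquad \e^{-h_t}=\frac{\cV_t\rho-\cV_t\kappa}{w}.
\end{equation}
The right-hand side of \eqref{formula} is then $e_{\theta_t}(\mu,\sum_i\delta_{x_i})$.

\begin{lemma}\label{l:kernel}
If $\theta\in\Theta$ then $\theta_t\in\Theta$. There is a Markov transition semigroup $(Q_t)$ on $S$ with $Q_te_\theta=e_{\theta_t}$ for all $\theta\in\Theta$.
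\end{lemma}

\begin{proof}
With the kernels of (F1), define a measure $R_t(x,\cdot)$ on $S$ by
\[
w(x)R_t(x,\cdot)=\int\lambda_t(x,\dd x')\,w(x')\,\delta_{(0,\delta_{x'})}+\int L_t(x,\dd\eta)\,\mathrm{Prob}\big[(\eta,\Po(w\eta))\in\cdot\,,\ \Po(w\eta)\ne0\big].
\]
The Laplace functional of a Poisson random measure gives
\[
w(x)R_te_\theta(x)=\la\rho-\kappa,\lambda_t(x,\cdot)\ra+\int\big(\e^{-\la\kappa,\eta\ra}-\e^{-\la\rho,\eta\ra}\big)L_t(x,\dd\eta)=\cV_t\rho(x)-\cV_t\kappa(x).
\]
For $\theta=0$ the right-hand side is $\cV_tw(x)=w(x)$, so $R_t(x,\cdot)$ is a probability measure. Therefore $\e^{-h_t}=R_te_\theta$ takes values in $(0,1]$, and $\theta_t\in\Theta$.

For $y=(\mu,\sum_i\delta_{x_i})$, let $Q_t(y,\cdot)$ be the convolution of the measures $R_t(x_i,\cdot)$ with the law of $(X_t,0)$ under $\mathbb P^*_\mu$. Then $Q_te_\theta=e_{\theta_t}$. Finally, $\cV_s\cV_t=\cV_{s+t}$ gives $(\theta_t)_s=\theta_{s+t}$, whence $Q_sQ_t=Q_{s+t}$.
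\end{proof}

We now read off the local characteristics prescribed by \eqref{sde}. For $y=(\mu,\nu)$, the jump kernel is $J=J^0+J^+$, where
\begin{itemize}
\item $J^0(y,\cdot)$ is the image of $\mu(\dd x)\e^{-w(x)u}m(x,\dd u)$ under $(x,u)\mapsto(u\delta_x,0)$;
\item $J^+(y,\cdot)$ is the sum over $k\ge1$ of the images of $\nu(\dd x)n_k(x,\dd u)$ under $(x,u)\mapsto(u\delta_x,(k-1)\delta_x)$.
\end{itemize}
For $\theta\in\Theta_1$, the drift, the diffusion coefficient and the Laplace exponent are
\begin{align*}
B(y,\theta)&=\la\cL f-\psi'(w)f,\mu\ra+\la\cL^wh+2\beta f,\nu\ra+\int\la\theta,z\ra J^+(y,\dd z),\\
C(y,\theta)&=2\la\beta f^2,\mu\ra+\la\Gamma(h),\nu\ra,\\
\Psi(y,\theta)&=-B(y,\theta)+\tfrac12C(y,\theta)+\int\phi(\la\theta,z\ra)J(y,\dd z).
\end{align*}
By \eqref{moments}, every term is bounded in $y$ on each $S_n$. Note that $B$ is linear and $C$ is quadratic in $\theta$.

\begin{lemma}\label{l:dual}
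If $\theta\in\Theta_c$, then $\theta_t\in\Theta_1$ and
\begin{equation}\label{backward}
\partial_te_{\theta_t}(y)=e_{\theta_t}(y)\Psi(y,\theta_t).
\end{equation}
This derivative is jointly continuous in $(t,y)$ and is bounded on each set $[0,T]\times S_n$.
\end{lemma}

\begin{proof}
We first show that, for every $\theta\in\Theta_1$,
\begin{equation}\label{psi}
\Psi(y,\theta)=-\la\cG\rho,\mu\ra+\Big\la\frac{\cG\rho-\cG\kappa}{\rho-\kappa},\nu\Big\ra .
\end{equation}
The function integrated against $\mu$ in $\Psi$ is $-\cL f+\psi^*(f)$, which equals $-\cG\rho$ because $\cG w=0$. The function integrated against $\nu$ is the sum of a motion part and a branching part. By the chain rule, the motion part is
\[
-\cL^wh+\tfrac12\Gamma(h)=\e^h\cL^w\e^{-h}=\frac{\cL(\rho-\kappa)}{\rho-\kappa}-\frac{\psi(w)}{w}.
\]
Summing the exponential series in \eqref{nk}, the branching part is
\begin{align}
-2\beta f+\sum_{k\ge1}\int\big(\e^{-uf-(k-1)h}-1\big)n_k(\cdot,\dd u)
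&=\beta(w-\rho-\kappa)+\int\Big(\frac{\e^{-u\kappa}-\e^{-u\rho}}{\rho-\kappa}-\frac{1-\e^{-uw}}{w}\Big)m(\cdot,\dd u)\notag\\
&=\frac{\psi(w)}{w}-\frac{\psi(\rho)-\psi(\kappa)}{\rho-\kappa}.\label{chord}
\end{align}
Adding the two parts gives \eqref{psi}.

Now let $\theta\in\Theta_c$, so that $f$ and $\kappa$ belong to $D_0(\cL)^+$. Apply (F2) to $\cV_t\kappa$ and to $\cV^*_tf=\cV_t\rho-w$. It shows that $\cV_t\kappa$ and $\cV_t\rho$ lie in $D(\cL)$, that both solve $\partial_tv=\cG v$, and that their time derivatives are continuous in $C_0(E)$. Their difference is jointly continuous, and it is strictly positive by Lemma~\ref{l:kernel}. Hence $\theta_t\in\Theta_1$. Differentiating
\[
\log e_{\theta_t}(y)=-\la\cV_t\rho-w,\mu\ra+\Big\la\log\frac{\cV_t\rho-\cV_t\kappa}{w},\nu\Big\ra
\]
in $t$ produces \eqref{psi} evaluated at $\theta_t$. The continuity and the bounds are visible from the same expression.
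\end{proof}

\section{A martingale problem}\label{s:mp}

Throughout this section $Y$ is a c\`adl\`ag process in $S$, adapted to a filtration $(\cF_t)$, and
\[
M^\theta_t=e_\theta(Y_t)-\int_0^te_\theta(Y_s)\Psi(Y_s,\theta)\,\dd s,\qquad\theta\in\Theta_1 .
\]
The first lemma relates these processes to the SDE, and the second relates them to $(Q_t)$.

\begin{lemma}\label{l:sde}\leavevmode
\begin{itemize}
\item[(a)] If $Y$ is a weak solution of \eqref{sde}, then $M^\theta$ is a local martingale for every $\theta\in\Theta_1$.
\item[(b)] If $M^\theta$ is a local martingale for every $\theta\in\Theta_c$, then $Y$ is a weak solution of \eqref{sde} on an extension of the probability space.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases $\la\theta,Y\ra=-\log e_\theta(Y)$ is a semimartingale. It\^o's formula gives
\begin{equation}\label{ito}
\int_0^t\frac{\dd M_s^\theta}{e_\theta(Y_{s-})}=-A^1_t(\theta)+\tfrac12A^2_t(\theta)+A^3_t(\theta),
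\end{equation}
where
\begin{align*}
A^1_t(\theta)&=\la\theta,Y_t-Y_0\ra-\int_0^tB(Y_s,\theta)\,\dd s,\qquad
A^2_t(\theta)=[\la\theta,Y\ra]^c_t-\int_0^tC(Y_s,\theta)\,\dd s,\\
A^3_t(\theta)&=\sum_{s\le t}\phi(\la\theta,\Delta Y_s\ra)-\int_0^t\dd s\int\phi(\la\theta,z\ra)J(Y_s,\dd z).
\end{align*}
Both $e_\theta(Y_-)$ and its reciprocal are locally bounded, so $M^\theta$ is a local martingale if and only if \eqref{ito} is one.

(a) By \eqref{sde}, $A^1(\theta)$ is a local martingale and $A^2(\theta)=0$. Moreover the jump measure of $Y$ has compensator $\dd s\,J(Y_{s-},\dd z)$, so $A^3(\theta)$ is a local martingale too.

(b) We first identify the jumps. Take $\theta,\vartheta\in\Theta_c$, and form the fourth difference in $j$ of \eqref{ito} at the points $\theta+j\vartheta$, $j=0,\dots,4$. This removes all terms of degree at most two in $j$. It leaves the local martingale
\begin{equation}\label{fourth}
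\sum_{s\le t}\gamma(\Delta Y_s)-\int_0^t\dd s\int\gamma(z)J(Y_s,\dd z),\qquad\text{where }\gamma=e_\theta\,(1-e_\vartheta)^4\ge0 .
\end{equation}
Choose a countable set $\Theta_0\subset\Theta_c$ that contains $0$, is closed under addition and separates pairs of finite signed measures. Identify a jump $z$ with the sequence $(\la\theta,z\ra)_{\theta\in\Theta_0}$, and let $\hat J$ be the compensator of the jump measure of $Y$. By \eqref{fourth}, almost surely, for all $t$ and all $\vartheta\in\Theta_0$, the finite measures
\[
(1-e_\vartheta(z))^4\,\hat J((0,t],\dd z)\qquad\text{and}\qquad(1-e_\vartheta(z))^4\int_0^tJ(Y_s,\dd z)\,\dd s
\]
give the same joint moments to the variables $e_\theta(z)$, $\theta\in\Theta_0$. Under the second measure these variables lie in $[0,1]$, so the moments determine the measure. Every $z\ne0$ has $e_\vartheta(z)\ne1$ for some $\vartheta\in\Theta_0$. Hence $\hat J(\dd s,\dd z)=\dd s\,J(Y_{s-},\dd z)$.

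It follows that $A^3(\theta)$ is a local martingale. Applying \eqref{ito} to $\theta$ and $2\theta$, so are $-A^1(\theta)+\frac12A^2(\theta)$ and $-2A^1(\theta)+2A^2(\theta)$, and therefore $A^1(\theta)$ and $A^2(\theta)$. The last of these is continuous with finite variation, so it vanishes.

By linearity and polarisation, both conclusions extend to the span of $\Theta_c$. This span is $D_0(\cL)\times D_c(\cL)$: for the first factor apply the resolvent to positive and negative parts, and for the second add a smooth bump function. Let $U^c(f)$ and $V^c(h)$ be the continuous parts of the local martingales $A^1(f,0)$ and $A^1(0,h)$. Since $A^2=0$, they are orthogonal and have the required quadratic variations. The purely discontinuous part of $A^1(\theta)$ is the compensated sum of the jumps $\la\theta,\Delta Y_s\ra$.

It remains to name the jumps. Those of the form $(u\delta_x,(k-1)\delta_x)$ with $k\ge2$ define $\tN^2$. The others have the form $(u\delta_x,0)$ and have compensator $\dd s\,(\Lambda_{s-}+uZ_{s-})(\dd x)\,\e^{-w(x)u}m(x,\dd u)$. Attach to each of them an independent uniform mark, revealed at the time of the jump; this extension preserves local martingales. Use the mark to assign the jump to $\tN^1$ with probability
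\[
\frac{uZ_{s-}(\{x\})}{\Lambda_{s-}(\{x\})+uZ_{s-}(\{x\})}\qquad(0/0:=0),
\]
and to $\tN^0$ otherwise. The three point measures then have the required compensators. The compensation of $\tN^1$ and $\tN^2$ cancels the last term of $B$, so the decomposition of $A^1(\theta)$ is exactly \eqref{sde}.
\end{proof}

\begin{lemma}\label{l:markov}
Fix $\theta\in\Theta_c$ and consider the property
\begin{equation}\label{markov}
\bE[e_\theta(Y_T)\mid\cF_r]=e_{\theta_{T-r}}(Y_r)\qquad\text{for all }0\le r\le T.
\end{equation}
\begin{itemize}
\item[(a)] If $M^{\theta_t}$ is a local martingale for every $t\ge0$, then \eqref{markov} holds.
\item[(b)] If \eqref{markov} holds, then $M^\theta$ is a local martingale.
\end{itemize}
\end{lemma}

\begin{proof}
Write $g_t=e_{\theta_t}$ and $\dot g_t=\partial_tg_t$. Fix $r<T$, $H\in\cF_r$ and $\tau=\tau_n$. Partition $[r,T]$ by the points $t_i=r+i\delta$, and put $H_i=H\cap\{\tau>t_i\}$. Below, $\dot g$ is evaluated only on $[0,T]\times S_n$, where it is bounded and continuous. Since $Y$ has at most countably many discontinuities, the limits as $\delta\to0$ follow by bounded convergence.

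(a) By \eqref{backward}, $M^{\theta_t}=g_t(Y)-\int_0^\cdot\dot g_t(Y_s)\,\dd s$. Stopped at $\tau$, this process is bounded on $[0,T]$ and is therefore a martingale. Thus
\[
\bE\big[g_{T-t_{i+1}}(Y_{t_{i+1}\wedge\tau})-g_{T-t_i}(Y_{t_i});H_i\big]
=\bE\Big[\int_{t_i}^{t_{i+1}}\big\{\mathbf 1_{\{s<\tau\}}\dot g_{T-t_{i+1}}(Y_s)-\dot g_{T-s}(Y_{t_i})\big\}\dd s;H_i\Big].
\]
Sum over $i$. The right-hand side tends to $0$ with $\delta$. On the left, the sum inside the expectation telescopes. It is bounded by $1$ in absolute value, and on $H\cap\{\tau>T\}$ it equals $g_0(Y_T)-g_{T-r}(Y_r)$. Hence
\[
\big|\bE[g_0(Y_T)-g_{T-r}(Y_r);H\cap\{\tau_n>T\}]\big|\le\bP(\tau_n\le T),
\]
and \eqref{markov} follows on letting $n\to\infty$.

(b) By \eqref{markov},
\[
\bE\big[g_0(Y_{t_{i+1}})-g_0(Y_{t_i});H_i\big]=\bE\Big[\int_0^\delta\dot g_s(Y_{t_i})\,\dd s;H_i\Big].
\]
Sum over $i$ and let $\delta\to0$. The left-hand side telescopes up to the first grid point not smaller than $T\wedge\tau$. By right-continuity we obtain
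\[
\bE\big[g_0(Y_{T\wedge\tau})-g_0(Y_{r\wedge\tau});H\big]=\bE\Big[\int_{r\wedge\tau}^{T\wedge\tau}\dot g_0(Y_s)\,\dd s;H\Big].
\]
By \eqref{backward}, this says that $M^\theta$ stopped at $\tau_n$ is a martingale.
\end{proof}

\section{Proof of Theorem \ref{thm} (i): uniqueness}\label{s:unique}

Let $Y$ be a weak solution and let $\theta\in\Theta_c$. By Lemma~\ref{l:dual}, each $\theta_t$ lies in $\Theta_1$. Lemmas~\ref{l:sde}(a) and~\ref{l:markov}(a) then give \eqref{markov}. So $Y$ is a Markov process with semigroup $(Q_t)$, and its law is determined by that of $Y_0$.\hfill$\square$

\section{Proof of Theorem \ref{thm} (ii) and (iii)}\label{s:poisson}

Let $Y=(\Lambda,Z)$ be any Markov process with semigroup $(Q_t)$ started from $(\mu,\Po(w\mu))$. No path regularity is assumed for the moment. Take $0\le t_1\le\dots\le t_n\le t$ and bounded measurable $\varphi_1,\dots,\varphi_n\ge0$, and put $\Phi(\omega)=\exp\{-\sum_i\la\varphi_i,\omega_{t_i}\ra\}$. We claim that, for every $\theta\in\Theta$,
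\begin{equation}\label{RP}
\bE_\mu\big[\Phi(\Lambda)\,e_\theta(Y_t)\big]=\mathbb E_\mu\big[\Phi(X)\,\e^{-\la\kappa,X_t\ra}\big].
\end{equation}
For $t=0$ this is the Laplace functional of $\Po(w\mu)$. Since the $\kappa$-coordinate of $\theta_t$ is $\cV_t\kappa$, the case $n=0$ follows for all $t$. For $n\ge1$, apply the Markov property at time $t_n$ on both sides. On the left, $\theta$ is replaced by $\theta_{t-t_n}+(\varphi_n,0)$. On the right, $\kappa$ is replaced by $\cV_{t-t_n}\kappa+\varphi_n$, which is the $\kappa$-coordinate of that same pair. So \eqref{RP} follows by induction on $n$.

With $\theta=0$, \eqref{RP} shows that $\Lambda$ and $X$ have the same finite-dimensional distributions. We may therefore replace $X$ by $\Lambda$ on its right-hand side. Taking $\theta=(0,h)$ and using the monotone class theorem, we get
\[
\bE_\mu\big[\e^{-\la h,Z_t\ra}\,\big|\,\cF_t^\Lambda\big]=\e^{-\la w(1-\e^{-h}),\Lambda_t\ra}.
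\]
By Section~\ref{s:unique}, all of this applies to weak solutions, and the last display is (ii). For a weak solution $\Lambda$ is c\`adl\`ag, so it has the law of $X$ on path space. The driving terms in \eqref{sdeX} are functionals of the path, so (iii) follows from (F3).\hfill$\square$

\section{Proof of Theorem \ref{thm} (i): existence}\label{s:exist}

Since $S$ is Polish, Kolmogorov's theorem gives a Markov process $Y=(\Lambda,Z)$ with semigroup $(Q_t)$ started from $(\mu,\nu)$. It suffices to show that $\Lambda$ and $Z$ have c\`adl\`ag modifications. Indeed, $e_{\theta_t}(y)$ is jointly continuous for $\theta\in\Theta_c$, so \eqref{markov} then holds in the usual augmentation of the natural filtration. Lemmas~\ref{l:markov}(b) and~\ref{l:sde}(b) then show that $Y$ is a weak solution. Recall that the existence of a c\`adl\`ag modification depends only on finite-dimensional distributions.

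\medskip

\emph{The first coordinate.} Call a state $(\mu',\nu')$ \emph{good} if $\Po(w\mu')=\nu'$ with positive probability. By \eqref{RP}, the first coordinate of the process started from $(\mu',\Po(w\mu'))$ has a c\`adl\`ag modification. Conditioning on the initial state, we see that the same is true of the process started from any good state.

Let $Y'=(\Lambda',Z')$ have semigroup $(Q_t)$, start from $(\nu,0)$ and be independent of $Y$. Since $e_{\theta_t}(y+y')=e_{\theta_t}(y)e_{\theta_t}(y')$, the sum $Y+Y'$ is Markov with semigroup $(Q_t)$, and it starts from $(\mu+\nu,\nu)$. Both $(\nu,0)$ and $(\mu+\nu,\nu)$ are good, because $w>0$. So $\Lambda'$ and $\Lambda+\Lambda'$ have c\`adl\`ag modifications. Their difference is non-negative at rational times, hence at all times, and it is a c\`adl\`ag modification of $\Lambda$.

\medskip

\emph{The second coordinate.} If $\theta=(0,h)$, then $\theta_t=(0,h_t)$ by \eqref{flow}. Thus $Z$ is Markov by itself, with transition Laplace functional $\e^{-\la h_t,\nu\ra}$. Let $\bar Z$ be the skeleton of Section~\ref{s:skeleton}, started from $\nu$. For $h\in D(\cL)^+$ we have
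\[
\Psi(y,(0,h))=\Big\la\e^h\cL^w\e^{-h}+\sum_{k\ge2}\big(\e^{-(k-1)h}-1\big)n_k(\cdot,[0,\infty)),\ \nu\Big\ra .
\]
It\^o's formula along the particle paths therefore shows that $M^{(0,h)}$ is a local martingale for the process $(0,\bar Z)$. Lemma~\ref{l:markov}(a), applied with $\theta=(0,h)\in\Theta_c$, shows that $\bar Z$ has the same transition probabilities as $Z$. Since $\bar Z$ is c\`adl\`ag, $Z$ has a c\`adl\`ag modification. This completes the proof, and it also identifies $Z$ as the skeleton.\hfill$\square$

\end{document}
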